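\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{remark}[assumption]{Remark}

\begin{document}

\begin{center}
{\Large\textbf{Constant-Time Preparation of Invertible Phases\\ on a Folded Torus}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study translation invariant invertible states of spins or fermions on a lattice of any dimension. On every large torus such a state has a counterpart, the unique gapped ground state of a parent Hamiltonian. We prove that this counterpart can be obtained exactly from a product state, in a time independent of the size of the torus, once each site may interact with the neighbourhoods of its mirror images. All ancillas return to their initial state. Hence periodic invertible phases, including the chiral ones, become trivial when geometric locality is given up.
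\end{abstract}

\section{Introduction}\label{sec:intro}
A lattice state is called invertible if a local transformation disentangles it after it is stacked with a suitable second state \cite{KSY,Kubota}. This class contains symmetry protected states, the Majorana chain, and chiral states such as Chern insulators and $p+ip$ superconductors. Many of them cannot be produced from a product state in bounded time by interactions that respect the geometry of the lattice.

For a quantum computer that can couple distant sites, this geometry matters little. One may thus ask which phases remain distinct if only the number and the strength of the couplings per site are restricted. Topological order survives: the toric code needs logarithmic depth \cite{AT}. On the other hand, Stephen, Dua, Lavasani and Nandkishore \cite{SDLN} found circuits of constant depth for symmetry protected states and for all translation invariant quantum cellular automata. They explained this by folding the system, so that it is stacked with its mirror image and the two cancel.

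The folding picture suggests that every invertible phase should become trivial. The proofs in \cite{SDLN}, however, start from a strictly local unitary that creates the state. Such a state is the ground state of local commuting projectors, and for charge conserving projectors this forces the Hall conductance to vanish \cite{KF}. The constructions available for more general invertible states take logarithmically many steps \cite{SM} or leave the ancillas in an uncontrolled state \cite{KKR}. The homotopy theory of \cite{Kubota} admits unboundedly many degrees of freedom per unit volume, so it does not bound the resources either. To our knowledge, the question has remained open for interacting chiral phases and for invertible phases in general.

Here we answer it for all periodic invertible states, in all dimensions. No classification of phases is used. We cut the torus along parallel walls and glue it back into tori of bounded size. Near the walls we create thin layers of the inverse state, which make it possible to change the gluing by a local evolution. After two such changes the layers are intact and can be removed.

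Several known tools enter the proof. They are the quasi-adiabatic evolution \cite{HW,BMNS}, the filtering of local terms from \cite[Appendix D]{Kitaev}, the stability argument of \cite{BH}, and the layer-by-layer replacement of a state from \cite{LL,KKR}. Partial permutations of copies of an invertible state were used for another purpose in \cite{Sopenko}.

Section \ref{sec:def} contains the definitions and the theorem. In section \ref{sec:cut} we construct the evolution, assuming that suitable states on tori are given. Section \ref{sec:tori} shows that this assumption always holds. Consequences and limitations are collected in section \ref{sec:disc}.

\section{Definitions and the main theorem}\label{sec:def}
A lattice is either $\ZZ^d$ or a torus $\Gamma=\prod_{i=1}^d\ZZ/L_i$, with the maximum distance $|x-y|$. The ball of radius $r$ is $B_r(x)$, and $Z^{+r}$ is the $r$-neighbourhood of a set $Z$. Each site carries a finite-dimensional spin and finitely many fermionic modes; either may be absent. The algebra of observables is $\cA$, and $\cA_Z$ is the part supported in $Z$. The normalized partial trace $E_Z:\cA\to\cA_Z$ is a positive contraction. Tensor products are graded. States, automorphisms and, unless stated otherwise, operators are even. We use one symbol for a unit vector and for its state. The letter $\cK$ stands for the algebra of an arbitrary finite spectator system, on which all maps act trivially.

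Put
\begin{equation}
\|a\|_{x,p}=\|a\|+\sup_{r\geq0}\,(1+r)^p\,\dist(a,\cA_{B_r(x)}).
\end{equation}
An \emph{interaction} is a family $\Phi=(\Phi_x)$ of self-adjoint operators such that $\|\Phi\|_p=\sup_x\|\Phi_x\|_{x,p}$ is finite for all $p$. We write $[\Phi,a]=\sum_x[\Phi_x,a]$. An \emph{evolution} is the automorphism, or in a finite system the unitary, generated by a piecewise continuous family of interactions $\Phi(s)$. Its duration is $1$ unless another one is indicated. Two evolutions are compared by Duhamel's formula
\begin{equation}
\|\beta_t(a)-\beta'_t(a)\|\leq\Bigl|\int_0^t\|[\Phi(s)-\Phi'(s),a(s)]\|\,ds\Bigr|, \label{Duh}
\end{equation}
where $a(s)$ is $a$ evolved between the times $s$ and $t$ by either of them.

We need Lieb-Robinson estimates that depend polynomially on the norms, cf.\ \cite{MKN}.

\begin{lemma}\label{LR}
For each $p$ there are $p'$ and $C$, depending only on $p$ and $d$, with the following property. Let $\beta_t$ be generated by $\Phi(s)$, let $J=\sup_s\|\Phi(s)\|_{p'}$ and $\Theta=C(1+J|t|)^{p'}$. Then $\|\beta_t(a)\|_{x,p}\leq\Theta\|a\|_{x,p'}$, and
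\begin{equation}
\dist(\beta_t(a),\cA_{Z^{+r}}\otimes\cK)\leq\Theta\,|Z|\,(1+r)^{-p}\|a\|,\qquad a\in\cA_Z\otimes\cK. \label{loc}
\end{equation}
If $X\supset Z^{+r}$ and $\beta'_t$ is generated by the terms $E_{B_r(x)}\Phi_x(s)$, $x\in X$, then for the same $a$
\begin{equation}
\|\beta_t(a)-\beta'_t(a)\|\leq\Theta\,|Z|^2(1+r)^{-p}\|a\|. \label{trunc}
\end{equation}
\end{lemma}

\begin{proof}
Let $\|a\|=1$. For terms $\Psi_Y\in\cA_Y$ of diameter at most $\rho$ with $\sum_{Y\ni x}|Y|\|\Psi_Y\|\leq S$, the usual Lieb-Robinson bound \cite{NSY} reads
\[
\|[b,\beta_t(a)]\|\leq2\|b\||Y|\exp\bigl(2eS|t|-\dist(Y,Z)/\rho\bigr),\qquad b\in\cA_Y .
\]
Write $\Phi_x=\sum_k\Phi_{x,k}$ with $\Phi_{x,k}\in\cA_{B_k(x)}$ of norm at most $CJ(1+k)^{-p'}$. Keep only the terms with $k\leq\sqrt r$ and $B_k(x)\subset Z^{+r}$. For them $S\leq CJ$ and $\rho\leq2\sqrt r$. In (\ref{Duh}) the omitted terms with $k>\sqrt r$ contribute at most $CJ|t||Z|\sum_{k>\sqrt r}(r+k)^dk^{-p'}$. The other omitted terms are farther than $r-2\sqrt r$ from $Z$ and contribute at most $CJ|t||Z|r^de^{CJ|t|-\sqrt r/2}$. This gives (\ref{loc}) when $\sqrt r$ exceeds a large multiple of $1+J|t|$. For smaller $r$ the bound is trivial. The estimate of $\|\beta_t(a)\|_{x,p}$ follows by first approximating $a$ in $B_{r/2}(x)$.

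To obtain (\ref{trunc}), use (\ref{Duh}) again. For $x\in Z^{+r}$ the two generators differ by at most $2J(1+r)^{-p'}$. For $x$ at distance $k>r$ from $Z$, approximate their difference in $B_{k/3}(x)$ and $a(s)$ in $Z^{+k/3}$, and sum over $x$.
\end{proof}

Let $\omega_0$ be a pure product state, with vector $\Omega$. Denote by $\Pi_Z\in\cA_Z$ the projector on its restriction to $Z$, and put $n_x=1-\Pi_{\{x\}}$, $N_Z=\sum_{x\in Z}n_x$, $N=\sum_xn_x$. Then $1-\Pi_Z\leq N_Z$. We call a self-adjoint operator $v$ \emph{null} if $v\Omega=0$. Let $E^0_Z$ be the evaluation of $\omega_0$ outside $Z$. It takes null operators to null operators. With $B_{-1}(x)=\emptyset$, a null operator is therefore a sum of null operators
\begin{equation}
v=\sum_{k\geq0}v_k,\quad v_k=(E^0_{B_k(x)}-E^0_{B_{k-1}(x)})v,\quad \|v_k\|\leq C\|v\|_{x,p}(1+k)^{-p}. \label{shells}
\end{equation}
Since $\pm v_k\leq\|v_k\|N_{B_k(x)}$, we get
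\begin{equation}
\pm v\leq C\|v\|_{x,d+2}\sum_y(1+|x-y|)^{-d-1}n_y . \label{null}
\end{equation}

A state $\omega$ on $\cA$ is \emph{invertible with constants} $c_0,c_1,\dots$ if there are a second system $\cA'$ on the same lattice, a state $\omega'$ on it, and an automorphism $\alpha$ of $\cS=\cA\otimes\cA'$ such that
\begin{equation}
(\omega\otimes\omega')\circ\alpha=\omega_0
\end{equation}
is a pure product state. We require that the sites of $\cS$ have dimension at most $c_0$, and that $\alpha^{\pm1}$ satisfy (\ref{loc}) with $c_p$ in place of $\Theta$. The operators
\begin{equation}
m_x=(\id\otimes\omega')(\alpha(n_x))\in\cA \label{mx}
\end{equation}
satisfy $0\leq m_x\leq1$ and $\omega(m_x)=0$. They form an interaction whose norms are bounded in terms of the constants.

We say that $\omega$ is a \emph{stable ground state} of an interaction $H=(h_x)$ if, for some $\gamma>0$ and all local $a$, not necessarily even,
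\begin{equation}
\omega(a^\dag[H,a])\geq\gamma\sum_x\omega(a^\dag m_xa). \label{stable}
\end{equation}
In other words, $\omega$ remains a ground state under the perturbation $-\gamma\sum m_x$. Since $N\geq1-|\Omega\rangle\langle\Omega|$, the right hand side is at least $\gamma(\omega(a^\dag a)-|\omega(a)|^2)$. So the GNS Hamiltonian has a simple ground state and a gap $\gamma$.

A translation invariant $H$ on $\ZZ^d$ defines a Hamiltonian $H_\Gamma$ on each torus. It is the sum of the terms $E_{B_r(x)}h_x$ with $r=\lfloor\min_iL_i/3\rfloor$, projected to $\Gamma$. For $H$ of finite range and large $\Gamma$, these are the usual periodic boundary conditions. The \emph{folding} of $\Gamma$ is the map
\begin{equation}
F:\Gamma\to\ZZ^d,\qquad F(x)=(|x_1|,\dots,|x_d|),
\end{equation}
where $|x_i|$ is the distance to $0$ in $\ZZ/L_i$. The folded system lives on $\ZZ^d$. Its site $y$ consists of the at most $2^d$ sites of $F^{-1}(y)$.

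Our result is the following. Periodic states reduce to translation invariant ones by grouping sites.

\begin{theorem}\label{mainT}
Let $\omega$ be a translation invariant invertible state on $\ZZ^d$, and let it be a stable ground state of a translation invariant interaction $H$. There are constants $L_0$, $\gamma_0>0$, $q$ and $C_p$ such that on every torus $\Gamma$ with all $L_i\geq L_0$ the following holds.\\
(a) $H_\Gamma$ has a unique ground state $\psi_\Gamma$ and a gap at least $\gamma_0$. On local observables $\psi_\Gamma\to\omega$ as $\min_iL_i\to\infty$.\\
(b) One can add ancillas of dimension at most $q$ to the sites of $F(\Gamma)$ and find an evolution $U_\Gamma$ of the folded system, with $\|\Phi(s)\|_p\leq C_p$ for all $p$, such that
\begin{equation}
U_\Gamma(\xi\otimes\xi')=\psi_\Gamma\otimes\xi'. \label{prep}
\end{equation}
Here $\xi$ is a product vector on $\Gamma$ and $\xi'$ is a product vector of the ancillas.
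\end{theorem}

\begin{remark}
Such an $H$ exists for every translation invariant invertible $\omega$. For free fermions, any smooth gapped Bloch Hamiltonian will do.
\end{remark}

Indeed, translating $\omega'$ and $\alpha$ by $z\in\ZZ^d$ gives new operators $m_x^z$ of the form (\ref{mx}). Their norms are bounded uniformly in $z$. So their averages over a suitable sequence of growing cubes converge to a translation invariant interaction with $h_x\geq0$ and $\omega(h_x)=0$. Apply (\ref{null}) to the preimage of $m_x$ under the translated $\alpha$. This gives $m_x\leq C\sum_y(1+|x-y|)^{-d-1}m^z_y$ for all $z$. Averaging in $z$ and summing in $x$ yields (\ref{stable}).

A free ground state is given by a complex structure $\mathcal J$ on the Majorana modes, with a rapidly decaying kernel. Let $\omega'$ be given by $-\mathcal J$. The structure $\mathcal J\oplus(-\mathcal J)$ anticommutes with the on-site structure $\mathcal I=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Their product thus generates a rotation of one into the other, and this defines $\alpha$. The sum $\sum m_x$ is at most the number of quasiparticles, which implies (\ref{stable}).

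The proof of Theorem \ref{mainT} has two stages. Part (b) is first derived from an assumption on the states $\psi_\Gamma$. This assumption is then verified together with part (a).

\section{The case of uniformly invertible states on tori}\label{sec:cut}
From now on $R$ is a large integer. By $\eta$ we denote any quantity that is $O(R^{-k})$ for every $k$. All estimates are uniform in the torus and in the positions, and constants $C$ do not depend on $R$. An interaction is \emph{moderate} if each of its norms grows at most polynomially in $R$, and \emph{negligible} if each of them is at most $\eta$. Since $\|a\|_{x,p}\leq\|a\|+(\|a\|\|a\|_{x,2p})^{1/2}$, a moderate interaction whose terms have operator norm at most $\eta$ is negligible.

\begin{assumption}\label{ass}
On all large tori the states $\psi_\Gamma$ are translation invariant and invertible, with constants independent of $\Gamma$. If all $L_i\geq R^3$, then $\psi_\Gamma$ and $\omega$ differ in norm by at most $\eta$ on every ball of radius $R$.
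\end{assumption}

We write $\sigma\approx\sigma'$ if, for each fixed $k$, the two states differ in norm by at most $\eta$ on every set of at most $R^k$ sites. This relation does not refer to a geometry. It is preserved by restrictions, by tensor products with another state, and by permutations of sites. By (\ref{loc}), it is also preserved by an evolution with norms bounded independently of $R$, or by any number of such evolutions acting on disjoint systems.

\begin{lemma}\label{test}
Let $\psi$ be invertible with fixed constants, $|Z|\leq R^k$, and $M_Z=\sum_{x\in Z^{+R}}m_x$. For every state $\sigma$ and all $a,t\in\cA_Z$ with $\|a\|\leq1$ and $0\leq t\leq1$,
\begin{equation}
|\sigma(a)-\psi(a)|\leq3\sigma(M_Z)^{1/2}+\eta,\qquad t\leq2\psi(t)+2M_Z+\eta. \label{testeq}
\end{equation}
In particular, $\sigma\approx\psi$ if the two states differ by at most $\eta$ on all balls of radius $R$. For a tensor product of such states $\psi$ on separate lattices, it is enough to check the balls of each factor.
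\end{lemma}

\begin{proof}
Put $\Pi=\Pi_{Z^{+R}}$ and $\nu=(\sigma\otimes\omega')\circ\alpha$. Then $\nu(1-\Pi)\leq\sigma(M_Z)$. The operator $b=E_{Z^{+R}}\alpha^{-1}(a)$ is within $\eta$ of $\alpha^{-1}(a)$, and $\Pi b\Pi=\omega_0(b)\Pi$. The Cauchy-Schwarz inequality gives the first bound. For $a=t$ we have
\[
b\leq2\Pi b\Pi+2(1-\Pi)b(1-\Pi)\leq2\omega_0(b)+2N_{Z^{+R}}.
\]
Applying $\alpha$ and then $\id\otimes\omega'$ gives the second bound. Agreement on balls implies $\sigma(m_x)\leq\eta$. For a tensor product the same proof applies, since $Z$ meets at most $R^k$ factors.
\end{proof}

In this section we may suppose that $\alpha$ is an evolution, by the doubling trick of \cite{ANW}. Let $s_x$ exchange the two copies of the site $x$ in $\cS\otimes\cS$. The commuting terms $\frac\pi2(1-s_x)$ generate the exchange of the copies. The commuting terms $\frac\pi2(1-(\alpha\otimes\id)(s_x))$ generate this exchange composed with $\alpha\otimes\alpha^{-1}$. Hence $\alpha\otimes\alpha^{-1}$ is an evolution, and we include the second copy of $\cS$ in $\cA'$. On a torus we then have
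\begin{equation}
\psi_\Gamma\otimes\psi'=g\,\Omega, \label{gOmega}
\end{equation}
where $g$ is an evolution with norms bounded independently of $\Gamma$ and $R$.

States obtained from a product state by such an evolution have a clustering property. If $\dist(Z_1,Z_2)\geq R$, their restriction to $Z_1\cup Z_2$ is $\approx$ the product of the restrictions to $Z_1$ and $Z_2$. This follows from (\ref{trunc}) with $r=\lfloor R/5\rfloor$ and $X=Z^{+r}$, because the truncated evolution factorizes.

Let $\Gamma=(\ZZ/L)\times Y$ have all periods at least $R^3$. The \emph{wall} at $t$ separates the sites with first coordinate $t-1$ from those with first coordinate $t$. Put $t_j=jR^3$ for $1\leq j\leq2l$, where $l\geq0$ is chosen so that $R^3\leq L-4lR^3<5R^3$. Cut $\Gamma$ along the walls at $\pm t_j$, and glue $t_j-1$ to $-t_j$ and $-t_j-1$ to $t_j$. For $l>0$ the circle $\ZZ/L$ breaks into the circles
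\begin{equation}
[-t_1,t_1),\qquad [t_j,t_{j+1})\cup[-t_{j+1},-t_j),\qquad [t_{2l},L-t_{2l}). \label{circles}
\end{equation}
For $l=0$ nothing is cut. In both cases we get tori $\Gamma_0,\dots,\Gamma_{2l}$ whose first periods lie in $[R^3,5R^3)$. The ground state can be made to follow this change of geometry.

\begin{lemma}\label{reglue}
There are ancillas in a product state $\xi'$ and an evolution that takes $\psi_\Gamma\otimes\xi'$ to a state $\approx\psi_{\Gamma_0}\otimes\dots\otimes\psi_{\Gamma_{2l}}\otimes\xi'$. It is a product of $l$ evolutions of disjoint systems. The $j$-th one acts on collars of the four walls at $\pm t_{2j-1}$, $\pm t_{2j}$, and on ancillas placed in one of these collars. When the collars are stacked on each other by translations, its norms and the dimensions of the sites are bounded independently of $R$.
\end{lemma}

\begin{proof}
Fix $j$ and write $\psi=\psi_\Gamma$. Translate each of the four walls to $0$, and number the collars $\{|x_1|\leq9R\}$ by $1,2,3,4$. As ancillas take two copies of the system $\cS$ of (\ref{gOmega}), restricted to this collar, in the state $\Omega$. Let $g_k$ be generated by the terms of the generator of $g$ with $|x_1|\leq kR$, each truncated to radius $R$. It is supported in $|x_1|\leq(k+1)R$. By (\ref{trunc}), up to $\eta$ it acts as $g$ does on observables supported on polynomially many sites in $|x_1|\leq(k-1)R$.

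First apply $g_8$ to both ancilla systems. By clustering and translation invariance, the restriction of the whole state to $W=\{|x_1|\leq7R\}$ is now
\begin{equation}
\approx\ \chi:=\psi^{\otimes4}\otimes(\psi\otimes\psi')^{\otimes2}\big|_W .
\end{equation}
Let $T_{12}$ exchange the collars $1$ and $2$ on the right half $0\leq x_1\leq7R$ of $W$. Define $T_{34}$ similarly, and let $T'$ do the same for the two layers $\cA'$ of the ancillas.

Pair collar $1$ with the first layer $\cA'$ and collar $2$ with the second. Each pair is a copy of $\cS$ in the state $g\Omega$. On these two copies put $T=T_{12}T'$ and
\begin{equation}
V_{12}=\bigl(T(g_3\otimes g_3)T\bigr)(g_3\otimes g_3)^\dag. \label{V12}
\end{equation}
This is a product of two evolutions supported in $|x_1|\leq4R$. One disentangles the pairs near the wall, and the other entangles them again with the new gluing. We claim that
\begin{equation}
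V_{12}\chi\approx T_{12}T'\chi, \label{acts}
\end{equation}
where unitaries act on states in the Schr\"odinger picture.

Consider $\nu=g_3^\dag g\Omega$. On $|x_1|<R$ it is $\approx\Omega$. For a set $Z$ of polynomially many sites in this strip, $\nu(\Pi_Z)\geq1-\eta$, so these sites decouple from each other and from the rest. The two remaining parts of $W$ decouple by clustering. Hence $\nu|_W\approx\nu_-\otimes\nu_+$, where $\nu_\pm$ are states on the two halves of $W$. The state $(\nu_-\otimes\nu_+)^{\otimes2}$ is invariant under $T$. So the middle factor $T$ in (\ref{V12}) may be omitted, and (\ref{acts}) follows.

Define $V_{34}$ in the same way, with the same two layers $\cA'$. Since $T_{12}$ commutes with $T'$ and $V_{34}$,
\begin{equation}
(T'V_{34}T')V_{12}\,\chi\approx T_{12}T'V_{34}\chi\approx T_{12}T_{34}\chi. \label{twice}
\end{equation}
The factor $T'$ has cancelled. Thus the state of the ancillas is $\approx$ unchanged on $W$, and it is exactly unchanged on $|x_1|>4R$. Every ball of radius $R$ lies in one of these two regions. By Lemma \ref{test} the ancillas are in a state $\approx(g_8\Omega)^{\otimes2}$. Applying $g_8^\dag\otimes g_8^\dag$ returns them to a state $\approx\Omega^{\otimes2}$.

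Perform these steps for all $j$ at once, and take a ball of radius $R$ in one of the new tori. If it meets the region $|x_1|\leq4R$ of a new seam, then by (\ref{twice}) it carries, up to $\eta$, the restriction of $\psi$ to a ball. Otherwise it is a ball of $\Gamma$ that has not been touched. By Assumption \ref{ass}, in both cases its state is within $\eta$ of $\omega$, and hence of the state $\psi_{\Gamma_i}$ of the new torus. Lemma \ref{test} gives the assertion.
\end{proof}

We apply Lemma \ref{reglue} in the first direction, then in the second direction to each of the resulting tori, and so on. After $d$ rounds all periods are less than $5R^3$. The state of each small torus is pure and has a definite parity. So it can be rotated to a product vector by an even Hamiltonian of norm at most $\pi$ on that torus. These rotations also preserve the relation $\approx$. Let $\xi'$ now denote the state of all ancillas. We have found an evolution $U$ with
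\begin{equation}
U(\psi_\Gamma\otimes\xi')\approx\xi\otimes\xi'. \label{approx}
\end{equation}

Let us look at $U$ in the folded system. Each circle in (\ref{circles}) folds into an interval of length at most $3R^3$. The same is true of each group of four collars. So a ball of radius $r$ in any stack of collars folds into a ball of radius $r+3R^3$. Each folded site carries boundedly many terms and ancillas. Therefore the generator of $U$ is a moderate interaction of the folded system. Moreover, up to $\eta$, conjugation by $U^{\pm1}$ enlarges a polynomially large support by at most $CR^3$.

It remains to make (\ref{approx}) exact. For this we need a stability statement with polynomial control of the constants. Its proof follows the scheme of \cite{BH}.

\begin{lemma}\label{stab}
Consider a finite system with a product vector $\Omega$. Fix $k$, and let $R^{-k}\leq\kappa\leq1$. Let $P$ be a moderate interaction with finitely many terms, such that
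\begin{equation}
P_x\geq-\eta,\qquad\langle\Omega,P_x\Omega\rangle\leq\eta,\qquad\dist(P_x,\cA_{B_{R^k}(x)})\leq\eta. \label{Pcond}
\end{equation}
For large $R$ the operator $\kappa N+\sum P_x$ has a gap at least $\kappa/2$ and a unique ground state $U'\Omega$, where $U'$ is an evolution with a negligible generator.
\end{lemma}

\begin{proof}
For each term put $B=B_{R^k}(x)$ and $Q_x=E_BP_x+\eta\geq0$. Then $\|Q_x\Pi_B\|^2\leq\|Q_x\|\langle\Omega,Q_x\Omega\rangle\leq\eta$. Hence $P_x=P_x^0+V_x$, where $P_x^0=(1-\Pi_B)Q_x(1-\Pi_B)$ is positive and null, and $V$ is negligible. Let
\[
\Phi_x^s=\kappa n_x+P_x^0+sV_x,\qquad H_s=\sum_x\Phi^s_x,\qquad 0\leq s\leq1,
\]
and let $\tau_t^s$ be the dynamics of $H_s$. We have $H_0\geq\kappa N$ and $H_0\Omega=0$.

Suppose that $H_s$ has a simple ground state and a gap at least $\kappa/4$ for all $s\leq s_1$. By \cite[Section 2]{BMNS} this ground state is $U_s\Omega$, where $U_0=1$ and
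\[
\partial_sU_s=i\sum_xD_x(s)U_s,\qquad D_x(s)=\int f(\kappa t)\tau^s_t(V_x)\,dt .
\]
Here $f$ is a fixed bounded real function that decays faster than any power. By Lemma \ref{LR} the interaction $D(s)$ is negligible.

Take a real Schwartz function $\varphi$ with integral $1$ whose Fourier transform is supported in $(-\frac14,\frac14)$. Define
\[
\tilde\Phi^s_x=\int\kappa\varphi(\kappa t)\tau_t^s(\Phi_x^s)\,dt,\qquad\Delta_x=U_s^\dag\tilde\Phi_x^sU_s-\tilde\Phi_x^0 .
\]
The terms $\tilde\Phi_x^s$ add up to $H_s$, and $U_s\Omega$ is an eigenvector of each of them. Thus $\sum\Delta_x=U_s^\dag H_sU_s-H_0$, and $\Delta_x-\langle\Omega,\Delta_x\Omega\rangle$ is null. By Lemma \ref{LR} the interaction $\Delta$ is moderate. Next use (\ref{Duh}) with the elementary bound $\|[\Psi,b]\|\leq C\|\Psi\|_{d+1}\|b\|_{x,d+1}$, for $\Psi=V$ and for $\Psi=D(s)$. It gives $\|\tilde\Phi_x^s-\tilde\Phi_x^0\|\leq\eta$ and then $\|\Delta_x\|\leq\eta$. So $\Delta$ is negligible, and (\ref{null}) implies
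\[
U_s^\dag H_sU_s-\sum_x\langle\Omega,\Delta_x\Omega\rangle\geq H_0-\eta N\geq\tfrac12\kappa N .
\]
The left hand side annihilates $\Omega$. The gap is therefore at least $\kappa/2$ for $s\leq s_1$. Since the eigenvalues are continuous in $s$, we can take $s_1=1$.
\end{proof}

Return to the folded system, with $\Omega=\xi\otimes\xi'$ and the corresponding projectors $n_y$. The state $\psi_\Gamma\otimes\xi'$ is invertible; for an ancilla, $m_x$ is the projector on its excited states. Let $\mu_y$ be the sum of $Um_xU^\dag$ over all sites and ancillas at $y$. These positive operators form a moderate interaction and annihilate $U(\psi_\Gamma\otimes\xi')$. Each is within $\eta$ of a ball of radius $CR^3$, so (\ref{approx}) gives $\langle\Omega,\mu_y\Omega\rangle\leq\eta$.

By (\ref{approx}) the expectation of $U^\dag n_yU$ in $\psi_\Gamma\otimes\xi'$ is at most $\eta$. Apply the second bound of (\ref{testeq}) to the truncation of this operator to a ball of radius $CR^3$. After conjugating back we get
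\[
n_y\leq2\sum_{|z-y|\leq R^4}\mu_z+\eta .
\]
Put $\kappa=\frac12(2R^4+1)^{-d}$ and $P_y=\kappa\bigl(2\sum_{|z-y|\leq R^4}\mu_z-n_y\bigr)$. Then (\ref{Pcond}) holds, and $\kappa N+\sum P_y=\sum\mu_y$. By Lemma \ref{stab}, the ground state of this operator is unique and equals $U'\Omega$. But $U(\psi_\Gamma\otimes\xi')$ is a ground state. Hence $U_\Gamma=U^\dag U'$ satisfies (\ref{prep}) after an adjustment of its phase. Fixing one large $R$ proves part (b) under Assumption \ref{ass}.

\section{Removing the assumption on the states on tori}\label{sec:tori}
The hypothesis (\ref{stable}) concerns the infinite lattice. To carry it over to a torus we first localize it. With $\varphi$ as above and $\tau_t$ the dynamics of $H$, put
\begin{equation}
\tilde h_x=\int\gamma\varphi(\gamma t)\tau_t(h_x)\,dt-\omega(h_x). \label{filter}
\end{equation}
These terms form an interaction with the same derivation as $H$. Because of the gap, each of them annihilates the GNS vector of $\omega$. So the operators $v_x=\alpha^{-1}(\tilde h_x-\gamma m_x)$ are null. Decompose them as in (\ref{shells}), $v_x=\sum_kv_{x,k}$. The numbers $a_k=\sup_x\|v_{x,k}\|$ decay faster than any power.

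Choose $A_1\geq1$ and $A_{j+1}\geq2A_j$ so that $a_k\leq(1+k)^{-j-d-2}$ for $k\geq A_j$. Define
\begin{equation}
u(t)=\prod_{j\geq1}(1+t/A_j),\qquad w_z(x)=1/u(|x-z|/R).
\end{equation}
The function $u$ grows faster than any power and satisfies $u(s+t)\leq u(s)u(t)$. For $A_j\leq k<A_{j+1}$ we have $u(k)\leq e^2(1+k)^j$. Hence $\sum_k(2k+1)^da_ku(k)$ is finite.

\begin{lemma}\label{weight}
For large $R$ and all $z\in\ZZ^d$,
\begin{equation}
\sum_xw_z(x)\tilde h_x\geq\frac\gamma2\sum_xw_z(x)m_x . \label{Gard}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{stable}), $\omega$ is a ground state of the interaction $(\tilde h_x-\gamma m_x)$. So is $\omega\otimes\omega'$, as one sees by expanding a local operator in a homogeneous basis of $\cA'$ that is orthogonal for $\omega'$. By continuity the ground state inequality extends to $\alpha(a)$ with $a$ local. Thus $\sum_x\omega_0(a^\dag v_xa)\geq0$. This means that the norm convergent sum $\sum_xE_B^0(v_x)$ is positive for every finite set $B$.

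Compare this sum with $\sum_{x\in B}v_x$. The term $v_{x,k}$ contributes equally to both unless $B_k(x)$ meets both $B$ and its complement. In that case the difference is null, is supported in $B_k(x)$, and has norm at most $2a_k$. Take $B=\{w_z>\lambda\}$ and integrate over $\lambda\in(0,1)$. We obtain
\[
\sum_xw_z(x)v_x\geq-2\sum_{x,k}a_k\Bigl(\max_{B_k(x)}w_z-\min_{B_k(x)}w_z\Bigr)N_{B_k(x)} .
\]
For every $y\in B_k(x)$ the bracket is at most $2w_z(y)(u(2k/R)-1)$. So the right hand side is at least $-\delta_R\sum_yw_z(y)n_y$, where
\[
\delta_R=4\sum_k(2k+1)^da_k\bigl(u(2k/R)-1\bigr).
\]
By dominated convergence $\delta_R\leq\gamma/2$ for large $R$. Applying $\alpha$ and then $\id\otimes\omega'$ gives (\ref{Gard}).
\end{proof}

Let $\Gamma$ have all periods at least $R^3$. We identify balls of radius up to $2R^2$ in $\Gamma$ with their lifts to $\ZZ^d$. By translation invariance, $\omega$ defines a state on each such ball that does not depend on the lift. Define $\tilde h_x^\Gamma$ by (\ref{filter}), using the terms and the dynamics of $H_\Gamma$ and subtracting the same constant $\omega(h_x)$. Put
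\begin{equation}
G_z=\sum_{x\in\Gamma}w_z(x)\tilde h_x^\Gamma,\qquad s=\sum_{x\in\Gamma}w_z(x).
\end{equation}
The number $s$ is independent of $z$, and $1\leq s\leq CR^d$. The interaction $G$ is moderate, and $s^{-1}\sum_zG_z$ equals $H_\Gamma$ up to a constant.

By (\ref{trunc}) with $r=\lfloor R/3\rfloor$, the operators $\tilde h_x^\Gamma$ and $\tilde h_x$ are within $\eta$ of one and the same operator on $B_R(x)$. The total weight $w_z$ outside $B_{R^2/2}(z)$ is at most $\eta$. Thus $G_z$ is within $\eta$ of the truncation to $B_{R^2}(z)$ of the left hand side of (\ref{Gard}).

Next we construct an approximate ground state by replacing the state cell by cell, as in \cite{LL,KKR}. Divide each circle $\ZZ/L_i$ into arcs of lengths between $R$ and $2R$, whose number is a multiple of $d+1$. Label the cuts cyclically by $0,\dots,d$. The cuts with label $j$ divide $\Gamma$ into boxes, which we call $j$-cells. Choose a site $y_X$ in each cell $X$, and put $r=\lfloor R/(5d+5)\rfloor$.

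Lift a cell $X$ to $\ZZ^d$, and let $Y=\{x:\dist(x,X^c)>r\}$. Let $s_Y$ exchange $\cS_Y$ with a copy $\mathcal C$ of it in the state $\omega_0$. We choose the sign of $s_Y$ so that it fixes the product of the two vacuum vectors. The self-adjoint unitary $\alpha(s_Y)$ is within $\eta$ of $\cS_X\otimes\mathcal C$. Let $W_X$ be the sign of its truncation to $\cS_X\otimes\mathcal C$. It is a self-adjoint unitary with $\|W_X-\alpha(s_Y)\|\leq\eta$.

We regard $\cA_X'$, $\mathcal C$, and one more copy of $\cA'_X$ as a single ancilla $\cE_X$ placed at $y_X$. Its state $e_X$ is an even purification of $\omega'|_X\otimes\omega_0$. Evaluating $\omega_0$ on $\mathcal C$ turns $s_Y$ into $\Pi_Y$. Therefore
\begin{equation}
0\leq q_X:=(\id\otimes e_X)\bigl((W_X-1)^2\bigr)\leq2\sum_{x\in Y}m_x+\eta .
\end{equation}
Note that $q_X\in\cA_X$. On $X$ the weight $w_{y_X}$ is at least $1/u(2d+2)$. So Lemma \ref{weight} gives on $\Gamma$, with some $c>0$ independent of $R$,
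\begin{equation}
G_z\geq-\eta,\qquad G_{y_X}\geq c\,q_X-\eta,\qquad\omega(q_X)\leq\eta. \label{Gq}
\end{equation}

From here on $\cA$ refers to the torus. Let $\cE=\bigotimes\cE_X$ and $e=\bigotimes e_X$. Let $\cU$ be the circuit with $d+1$ layers whose $j$-th layer consists of the gates $W_X$ of all $j$-cells. Choose any product vector $\zeta$ for $\cA$. Put $\Psi=\cU(\zeta\otimes e)$, and let $\sigma$ be the restriction of $\Psi$ to $\cA$. For $Z\subset\Gamma$ denote by $\cX(Z)$ the set of cells in the backward light cone of $Z$. They lie within distance $CR$ of $Z$.

\begin{lemma}\label{replace}
Let $Z$ be a ball of radius at most $R^2$. Then $\sigma$ and $\omega$ differ by at most $\eta$ on $Z$. For $t\in\cA_Z\otimes\cK$ with $0\leq t\leq1$, put $\bar t=(\sigma\otimes\id)(t)\in\cK$ and $Q=|\cX(Z)|\sum_{X\in\cX(Z)}q_X$. Then
\begin{equation}
t\leq2\bar t+2Q+\eta,\qquad\bar t\leq2t+2Q+\eta. \label{tbar}
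\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $\alpha(s_Y)$ consists of $\alpha^{-1}$, the exchange, and $\alpha$. Apply (\ref{loc}) twice. For $Z'\subset X$ it follows that conjugation by $W_X$ maps the unit ball of $\cA_{Z'}\otimes\cK$ to within $\eta$ of $\cA_{Z''}\otimes\cE_X\otimes\cK$. Here $Z''$ consists of the sites of $X$ that are within distance $2r$ of both $Z'$ and $X^c$.

Take $a\in\cA_Z\otimes\cK$ with $\|a\|\leq1$, and compute $\cU^\dag a\,\cU$ gate by gate in this way. Only polynomially many gates are involved, and each $\cE_X$ is used once. Suppose that a site of $\Gamma$ remains in the support. Then for every label $j$ one of its coordinates is within $2(d+1)r$ of a cut with that label. There are $d$ coordinates and $d+1$ labels. So two cuts of one circle are within $4(d+1)r<R$ of each other, which is impossible. Hence $\cU^\dag a\,\cU$ is within $\eta$ of $\cE\otimes\cK$. Evaluating first $e$ and then $\zeta$, we find
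\begin{equation}
\|(\id\otimes e)(\cU^\dag a\,\cU)-(\sigma\otimes\id)(a)\|\leq\eta. \label{erase}
\end{equation}

In (\ref{erase}) we may replace $\cU$ by the ordered product $\cU_Z$ of the gates of $\cX(Z)$. The difference $\cU_Z-1$ is a sum of the operators $W_X-1$, each multiplied on the left by a unitary. Thus
\[
(\id\otimes e)\bigl((\cU_Z-1)^\dag(\cU_Z-1)\bigr)\leq Q .
\]
For trivial $\cK$, evaluate (\ref{erase}) in the state $\omega$. Since $\omega(Q)\leq\eta$, this gives $|\sigma(a)-\omega(a)|\leq\eta$. Finally,
\[
t\leq2\,\cU_Z^\dag t\,\cU_Z+2(\cU_Z-1)^\dag(\cU_Z-1),
\]
and the same holds with $t$ and $\cU_Z^\dag t\,\cU_Z$ interchanged. Evaluating $e$ gives (\ref{tbar}).
\end{proof}

Let $n_x$ now refer to the product vector $\zeta\otimes e$, and put
\[
p_x=\cU n_x\cU^\dag,\qquad k_x=(\sigma\otimes\id)(p_x)\in\cE .
\]
The projector $p_x$ annihilates $\Psi$ and is supported in a ball $Z_x$ of radius $CR$. The number of cells in $\cX(Z_x)$ is bounded. Apply (\ref{tbar}) to $t=p_x$, with its ancilla factors in the role of $\cK$; the circuit in the lemma acts on a separate copy of $\cE$. For a suitable constant $C_*$ we get
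\begin{equation}
S_x:=2k_x+C_*\sum_{X\in\cX(Z_x)}q_X-p_x\geq-\eta,\qquad\langle\Psi,S_x\Psi\rangle\leq\eta. \label{Sx}
\end{equation}
The last bound uses $\sigma(q_X)\leq\eta$ and the second inequality in (\ref{tbar}), which gives $\langle\Psi,k_x\Psi\rangle\leq\eta$.

Take $\kappa=R^{-2d-1}$, and let $\lambda_X$ be $\kappa C_*$ times the number of sites $x$ with $X\in\cX(Z_x)$. Then $\lambda_X\leq CR^{-d-1}$, which is less than $c/((d+1)s)$ for large $R$. Define
\begin{equation}
P_z=s^{-1}G_z-\sum_{X:\,y_X=z}\lambda_Xq_X+\kappa S_z .
\end{equation}
The middle sum has at most $d+1$ terms. Hence (\ref{Gq}) and (\ref{Sx}) give $P_z\geq-\eta$. Lemma \ref{replace} and $\omega(\tilde h_x)=0$ give $\sigma(G_z)\leq\eta$, so that $\langle\Psi,P_z\Psi\rangle\leq\eta$. In the sum over $z$ the operators $q_X$ cancel:
\begin{equation}
\kappa\sum_xp_x+\sum_zP_z=H_\Gamma+2\kappa\sum_xk_x+\mathrm{const}. \label{total}
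\end{equation}

Conjugate (\ref{total}) by $\cU$, which has range $CR$. The left hand side takes the form considered in Lemma \ref{stab}, with $\Omega=\zeta\otimes e$. So (\ref{total}) has a unique ground state $\cU U'(\zeta\otimes e)$ and a gap at least $\kappa/2$. On the right hand side, $H_\Gamma$ acts only on $\cA$ and $\sum k_x$ acts only on $\cE$. Therefore $H_\Gamma$ itself has a unique ground state $\psi_\Gamma$ and a gap at least $\kappa/2$, and
\begin{equation}
\psi_\Gamma\otimes\psi'=\cU U'(\zeta\otimes e) \label{final}
\end{equation}
for some vector $\psi'$. By uniqueness, both factors have a definite parity and $\psi_\Gamma$ is translation invariant.

We use this conclusion twice. With one fixed large $R$ it gives a gap and, by (\ref{final}), invertibility constants that do not depend on $\Gamma$. With an arbitrary large $R$ such that $R^3\leq\min_iL_i$ it gives the same state $\psi_\Gamma$. The generator of $U'$ is negligible, so by (\ref{Duh}) this state is within $\eta$ of $\sigma$ on balls of radius $R$. By Lemma \ref{replace} it is within $\eta$ of $\omega$ there. We have thus established part (a) and Assumption \ref{ass}, and Theorem \ref{mainT} is proved.

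\section{Discussion}\label{sec:disc}
Theorem \ref{mainT} also covers the states, possibly disordered, that are joined to $\psi_\Gamma$ by an evolution on the torus with bounded norms, because folding does not increase distances. The ancillas occupy only the collars in Lemma \ref{reglue}. Their number is $O(R^{-2})|\Gamma|$, so it can be made an arbitrarily small fraction of the volume at the cost of larger constants $C_p$.

The exact evolution has rapidly decaying tails. By (\ref{trunc}) they can be cut at a fixed range, with an error in local expectation values that decreases faster than any power of this range and does not depend on $\Gamma$.

Periodicity was essential in section \ref{sec:cut}, where walls had to have identical collars in order to be glued. For general non-periodic invertible states our method does not apply, and the question remains open. We have also not required the evolution to respect an on-site symmetry, as was done for the states considered in \cite{SDLN}.

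\begin{thebibliography}{99}
\bibitem{AT}
D.~Aharonov and Y.~Touati,
``Quantum circuit depth lower bounds for homological codes,''
arXiv:1810.03912.

\bibitem{ANW}
P.~Arrighi, V.~Nesme and R.~Werner,
``Unitarity plus causality implies localizability,''
J.\ Comput.\ Syst.\ Sci.\ {\bf 77}, 372 (2011).

\bibitem{BMNS}
S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims,
``Automorphic equivalence within gapped phases of quantum lattice systems,''
Commun.\ Math.\ Phys.\ {\bf 309}, 835 (2012).

\bibitem{BH}
S.~Bravyi and M.~B.~Hastings,
``A short proof of stability of topological order under local perturbations,''
Commun.\ Math.\ Phys.\ {\bf 307}, 609 (2011).

\bibitem{HW}
M.~B.~Hastings and X.-G.~Wen,
``Quasi-adiabatic continuation of quantum states: The stability of topological ground state degeneracy and emergent gauge invariance,''
Phys.\ Rev.\ B {\bf 72}, 045141 (2005).

\bibitem{KF}
A.~Kapustin and L.~Fidkowski,
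``Local commuting projector Hamiltonians and the quantum Hall effect,''
Commun.\ Math.\ Phys.\ {\bf 373}, 763 (2020).

\bibitem{KSY}
A.~Kapustin, N.~Sopenko and B.~Yang,
``A classification of invertible phases of bosonic quantum lattice systems in one dimension,''
J.\ Math.\ Phys.\ {\bf 62}, 081901 (2021).

\bibitem{KKR}
H.-S.~Kim, I.~H.~Kim and D.~Ranard,
``Learning state preparation circuits for quantum phases of matter,''
arXiv:2410.23544.

\bibitem{Kitaev}
A.~Kitaev,
``Anyons in an exactly solved model and beyond,''
Annals Phys.\ {\bf 321}, 2 (2006).

\bibitem{Kubota}
Y.~Kubota,
``Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum,''
arXiv:2503.12618.

\bibitem{LL}
Z.~Landau and Y.~Liu,
``Learning quantum states prepared by shallow circuits in polynomial time,''
arXiv:2410.23618.

\bibitem{MKN}
T.~Matsuta, T.~Koma and S.~Nakamura,
``Improving the Lieb-Robinson bound for long-range interactions,''
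Ann.\ Henri Poincar\'e {\bf 18}, 519 (2017).

\bibitem{NSY}
B.~Nachtergaele, R.~Sims and A.~Young,
``Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems,''
Contemp.\ Math.\ {\bf 717}, 93 (2018).

\bibitem{Sopenko}
N.~Sopenko,
``Reflection positivity and a refined index for 2d invertible phases,''
preprint (2025).

\bibitem{SDLN}
D.~T.~Stephen, A.~Dua, A.~Lavasani and R.~Nandkishore,
``Non-local finite-depth circuits for constructing SPT states and quantum cellular automata,''
PRX Quantum {\bf 5}, 010304 (2024)
[arXiv:2212.06844].

\bibitem{SM}
B.~Swingle and J.~McGreevy,
``Renormalization group constructions of topological quantum liquids and beyond,''
Phys.\ Rev.\ B {\bf 93}, 045127 (2016).
\end{thebibliography}
\end{document}
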